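\documentclass[12pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Solvable Extensions of Bounded Root Discriminant\\ without Class Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Leshin says that a number field has only finitely many solvable
extensions of bounded derived length and bounded root discriminant. We give a
short proof that uses neither class field theory nor the Hasse--Arf theorem. It
consists of two inequalities for a cyclic extension of prime power degree: the
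root discriminant bounds the product of the ramification indices, and this
product bounds the degree. The proof is effective.
\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be a number field, $d_K$ the absolute value of its discriminant, and
\[
rd(K):=d_K^{1/[K:\Q]}
\]
its root discriminant. For a finite extension $L/K$ with relative discriminant
$d_{L/K}$, one has
\begin{equation}\label{tower}
d_L=\Nm_{K/\Q}(d_{L/K})\,d_K^{[L:K]}.
\end{equation}
Hence $rd(K)\leq rd(L)$, and the two are equal when $L/K$ is unramified. Golod
and Shafarevich \cite{GS} found number fields with infinite class field tower.
Such a field has infinitely many solvable extensions, all with the same root
discriminant. By contrast, only finitely many abelian extensions of $\Q$ have
root discriminant below a given bound (see \cite{Odlyzko}). Leshin \cite{Leshin}
showed that finiteness holds over every base field once the derived length is
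bounded.

\begin{theorem}[Leshin]\label{main}
For every number field $K$, integer $n\geq 1$ and real number $N>0$, there are
only finitely many fields in
\[
Y_{n,N,K}:=\{L: L/K \textrm{ finite Galois, solvable of derived length}\leq n,\
rd(L)\leq N\}.
\]
\end{theorem}

The proof in \cite{Leshin} uses ray class fields, local reciprocity and the upper
ramification filtration. It treats bounded and unbounded ramification indices
separately, and then needs two more arguments to remove the assumptions that $L$
and $K$ are Galois over $\Q$. Class field theory also underlies the earlier work
of Frey, Perret and Stichtenoth \cite{FPS} on the different of abelian
extensions, as well as the route through the conductor--discriminant formula
that we recall in Remark \ref{cft}.

Our purpose is to show that none of this theory is needed. For $L/K$ cyclic of
prime power degree, with ramification indices $e_\p$, we prove directly that
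\[
\frac{[L:K]}{c_K}\ \leq\ \prod_{\p}e_\p\ \leq\
\left(\frac{rd(L)}{rd(K)}\right)^{2[K:\Q]},
\]
where $c_K$ is an explicit constant. Theorem \ref{main} then follows from
Hermite's theorem that only finitely many number fields have discriminant below
a given bound. The other results we quote are the finiteness of the class
number, Dirichlet's unit theorem, Hilbert's Theorem 90 (see \cite{Neukirch} for
all four), and the classical facts in Section \ref{sec2}.

\begin{remark}
The argument has the following sources.
\begin{itemize}
\item The induction on $n$ and the passage to cyclic extensions are in
\cite{Leshin}. So is the idea that a cyclic inertia group of order $p^t$ at a
prime above $p$ contributes to $\log rd(L)$ in proportion to $t$ at least,
which is derived there from local reciprocity.
\item We obtain that contribution from the identity $(\tau-1)^p=\tau^p-1$ in
characteristic $p$, a familiar device in the study of wild automorphisms
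(compare \cite{Sen}). The divisibility in the tame case of Lemma \ref{local}
is classical.
\item Lemma \ref{global} is a weak form of Chevalley's ambiguous class number
formula \cite{Chevalley}, which goes back to Theorems 92 and 94 of
\cite{Hilbert}. The first step of its proof is the usual one, as in
\cite{Lemmermeyer}. Since an inequality is enough, a determinant takes the place
of the Herbrand quotient of the units.
\end{itemize}
What we believe to be new is the observation that these elementary estimates
suffice for Theorem \ref{main}.
\end{remark}

All number fields are taken inside one algebraic closure of $\Q$, and a prime
means a finite prime.

\section{Discriminants and Inertia Groups}\label{sec2}

We recall some standard facts from \cite[Ch.~III, \S\S3--4, and Ch.~IV,
\S\S1--2]{Serre}. Let $L/K$ be a Galois extension of number fields. Let $\p$ be
a prime of $K$ of residue characteristic $p$ and norm $q_\p$, and let $\PP$ be a
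prime of $L$ above $\p$. The inertia group $T$ of $\PP$ has order $e_\p$. Each
quotient $\PP^j/\PP^{j+1}$, $j\geq0$, is a line over the field $O_L/\PP$, on
which $T$ acts by scalars. The kernel of the action on $\PP/\PP^2$ is a
$p$-group.

For $1\neq\tau\in T$, let $i(\tau)$ be the largest $s$ such that $\tau$ acts
trivially on $O_L/\PP^s$. Hilbert's formula says that the exponent of $\PP$ in
the different of $L/K$ is
\begin{equation}\label{hilbert}
a_\p=\sum_{1\neq\tau\in T}i(\tau).
\end{equation}
In particular $a_\p\geq e_\p-1$. Since $d_{L/K}$ is the norm of the different,
the exponent of $\p$ in $d_{L/K}$ is $[L:K]a_\p/e_\p$. Thus \eqref{tower} reads
\begin{equation}\label{rd}
\prod_\p q_\p^{\,a_\p/e_\p}=\left(\frac{rd(L)}{rd(K)}\right)^{[K:\Q]}.
\end{equation}

\section{Proof of Theorem \ref{main}}

We first bound the ramification indices by the factors in \eqref{rd}.

\begin{lemma}\label{local}
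If $L/K$ is cyclic of prime power degree, then $e_\p\leq q_\p^{\,2a_\p/e_\p}$
for every prime $\p$ of $K$.
\end{lemma}

\begin{proof}
Drop the subscript $\p$, assume $e>1$, and let $\tau$ generate $T$.

Suppose $p\nmid e$. Then $\tau$ acts on $\PP/\PP^2$ by a scalar $c$ of order
$e$. A Frobenius element $\phi$ at $\PP$ satisfies $\phi(cx)=c^q\phi(x)$ on this
line and commutes with $\tau$, so $c^q=c$. Hence $e\mid q-1$. This suffices,
because $a\geq e-1\geq e/2$.

Otherwise $e=p^t$. As $(O_L/\PP)^*$ has order prime to $p$, the element $\tau$
acts trivially on every $\PP^j/\PP^{j+1}$. So $(\tau-1)^s$ kills $O_L/\PP^s$ for
all $s\geq1$. If $s\mid e$, then $s$ is a power of $p$ and $p\in\PP^s$, whence
\[
\tau^s-1=(\tau-1)^s=0\quad\textrm{on }O_L/\PP^s.
\]
Therefore $i(\tau^j)\geq\gcd(j,e)$ for $0<j<e$, and \eqref{hilbert} gives
\[
a\geq\sum_{j=1}^{e-1}\gcd(j,e)=\sum_{k=0}^{t-1}(p^{t-k}-p^{t-k-1})\,p^k
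\geq \frac{te}{2}.
\]
Thus $e=p^t\leq q^{2a/e}$.
\end{proof}

Next we bound the degree by the ramification indices. Suppose $K$ has class
number $h$, contains $w$ roots of unity, and has $r$ infinite places. Put
$c_K:=2^rwh$.

\begin{lemma}\label{global}
If $L/K$ is cyclic of degree $m$, then $m\leq c_K\prod_\p e_\p$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(L/K)$, and write
$\partial\alpha=\sigma(\alpha)/\alpha$ and $\Nm=\Nm_{L/K}$. Let $U_K$ and $U_L$
be the unit groups, and let $V=\{u\in U_L:\Nm u=1\}$. We estimate the three
indices in the chain $V\supseteq\partial U_L\supseteq\partial V$.

Let $I$ be the group of $\sigma$-invariant fractional ideals of $L$, and $P$ the
subgroup of those generated by an element of $K^*$. The group $I$ is free on the
ideals $\prod_{\PP\mid\p}\PP$, and the $e_\p$th power of such an ideal is
$\p O_L$. So $[I:P]=h\prod e_\p$. By Hilbert's Theorem 90, each $u\in V$ equals
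$\partial\alpha$ for some $\alpha\in L^*$, unique up to $K^*$. The map
$u\mapsto\alpha O_L$ is a homomorphism $V\to I/P$ with kernel $\partial U_L$.
Hence
\begin{equation}\label{first}
[V:\partial U_L]\leq h\prod_\p e_\p.
\end{equation}

On $U_L$, the maps $\partial$ and $\Nm$ have kernels $U_K$ and $V$. Since $U_K$
has rank $r-1$,
\begin{equation}\label{second}
[\partial U_L:\partial V]=[U_L:U_KV]=[\Nm U_L:U_K^m]\leq[U_K:U_K^m]\leq wm^{r-1}.
\end{equation}

Above each infinite place $v$ of $K$ lie $g_v\geq m/2$ places of $L$, which
$\sigma$ permutes in one cycle. Let $W$ be the space of real vectors, indexed by
the infinite places $v'$ of $L$, whose coordinates above each $v$ sum to zero.
The map $u\mapsto(\log|u|_{v'})_{v'}$ commutes with $\sigma$ and sends $V$ into
$W$. By the unit theorem, the image $\Lambda$ of $V$ is discrete, of rank
$\operatorname{rank}U_L-\operatorname{rank}U_K=\sum_vg_v-r=\dim W$. The
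characteristic polynomial of $\sigma$ on $W$ is
$\prod_v(1+X+\cdots+X^{g_v-1})$. Evaluating it at $X=1$, we get
\begin{equation}\label{third}
[V:\partial V]\geq[\Lambda:(\sigma-1)\Lambda]=|\det\nolimits_W(\sigma-1)|
=\prod_vg_v\geq(m/2)^r.
\end{equation}
Together, \eqref{first}, \eqref{second} and \eqref{third} give
$(m/2)^r\leq wm^{r-1}h\prod e_\p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{C}$ be the set of cyclic extensions $F/K$ of prime power degree
with $rd(F)\leq N$. By the two lemmas and \eqref{rd}, each $F\in\mathcal{C}$
satisfies
\begin{equation}\label{bound}
[F:K]\leq c_K\left(\frac{N}{rd(K)}\right)^{2[K:\Q]}.
\end{equation}
So $d_F\leq N^{[F:\Q]}$ is bounded, and $\mathcal{C}$ is finite by Hermite's
theorem.

A finite abelian group is a product of cyclic groups of prime power order. Each
$L\in Y_{1,N,K}$ is therefore a compositum of cyclic extensions $F/K$ of prime
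power degree. These lie in $\mathcal{C}$, since $rd(F)\leq rd(L)$. Hence
$Y_{1,N,K}$ is finite, for every $K$.

Finally, let $n>1$ and $L\in Y_{n,N,K}$. The fixed field $F$ of the commutator
subgroup of $\Gal(L/K)$ lies in $Y_{1,N,K}$, and $L\in Y_{n-1,N,F}$. Thus
\[
Y_{n,N,K}\subseteq\bigcup_{F\in Y_{1,N,K}}Y_{n-1,N,F},
\]
which is finite by induction on $n$.
\end{proof}

\begin{remark}
Leshin notes that the proof in \cite{Leshin} gives no effective bound for
$\#Y_{n,N,K}$. The proof above does give one. The constant in \eqref{bound} is
computable, and Hermite's theorem is effective, since its proof bounds the
coefficients of a defining polynomial. One can therefore list $\mathcal{C}$,
form the composita of its members, and repeat over each resulting field. After
$n$ rounds one has a finite list containing $Y_{n,N,K}$.
\end{remark}

\begin{remark}\label{cft}
For comparison, here is how the abelian case follows from class field theory by
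a well-known conductor estimate. Let $L/K$ be abelian, let $\mathfrak{f}$ be the
finite part of its conductor, and let $\p\mid\mathfrak{f}$. The characters of
$\Gal(L/K)$ whose conductor has smaller exponent at $\p$ than $\mathfrak{f}$
form a proper subgroup. The conductor--discriminant formula then gives
$\mathfrak{f}^{[L:K]}\mid d_{L/K}^2$. So if $rd(L)\leq N$, then $L$ lies in one
of finitely many ray class fields.

This deduction is brief because the work is done inside the results it quotes.
The conductor--discriminant formula rests on the comparison of the unit and
ramification filtrations under reciprocity. The fact that all abelian extensions
of a given conductor lie in one number field already includes the unramified
case of Theorem \ref{main}. Lemmas \ref{local} and \ref{global} replace both
results, and Lemma \ref{global} is only a fragment of one of the preliminary
index computations in the usual proofs of the reciprocity law.
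\end{remark}

\section{Further Questions}

The argument of Remark \ref{cft} shows that \eqref{bound} holds for every
abelian extension $F/K$ with $rd(F)\leq N$. Our lemmas give it only for cyclic
extensions of prime power degree. That is enough for Theorem \ref{main}, but the
passage through Hermite's theorem leads to a much weaker degree bound for
general abelian extensions. Is there an equally elementary proof of a bound
polynomial in $N$ for all of them?

One may also ask how $\#Y_{n,N,K}$ grows with $n$ when $K$ and $N$ are fixed. It
is unbounded if $K$ has infinite class field tower and $N\geq rd(K)$. Our
induction changes the base field at every step, and we do not expect the bound
it yields to be close to the truth.

\end{document}
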